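\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Capa}{Cap}

\title{The speed of coming down from infinity\\ for all exchangeable coalescents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N_t$ be the number of blocks of a $\Xi$-coalescent started from infinitely many blocks. Berestycki, Berestycki and Limic showed that for $\Lambda$-coalescents $N_t$ is asymptotic, as $t\to0$, to a deterministic function $v(t)$. Limic extended this to $\Xi$-coalescents that satisfy a regularity condition. We prove, with no hypothesis on $\Xi$, that $N_t/V_t\to1$ almost surely and in every $L^d$, where $V$ solves an explicit equation driven by the Poisson process of merger sizes. We then find necessary and sufficient conditions on $\Xi$ for $V$ to be replaceable by a deterministic function, both in probability and almost surely. The two conditions differ, and the function is always asymptotic to $v$. We also give a variational criterion that decides which $\Xi$-coalescents come down from infinity.
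\end{abstract}

\section{Introduction}

In a large neutral population with exchangeable offspring numbers, the genealogy of a sample is described by a \emph{$\Xi$-coalescent} \cite{MS,Sch}. Special cases are Kingman's coalescent \cite{King}, where blocks merge in pairs, and the $\Lambda$-coalescents \cite{Pit,Sag}, where one group of blocks merges at a time. In general several groups may merge at once, as they do when the population goes through recurrent bottlenecks. Definitions are given in Section~\ref{S:prelim}.

Let $N_t$ be the number of blocks at time $t$, starting from infinitely many. The coalescent \emph{comes down from infinity} if almost surely $N_t<\infty$ for all $t>0$. A \emph{speed} is a deterministic function $w:(0,\infty)\to(0,\infty)$ such that
\[
N_t/w(t)\to1\qquad\text{as }t\to0 .
\]
According to the mode of convergence, we speak of an almost sure speed or of a speed in probability.

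Berestycki, Berestycki and Limic \cite{BBL} proved that every $\Lambda$-coalescent that comes down from infinity has an almost sure speed. It is the solution $v$ of a differential equation $v'=-\psi(v)$ with $v(0+)=\infty$. The most general extension that we know is due to Limic \cite{Lim}, who obtained the same conclusion for $\Xi$-coalescents under the regularity condition \eqref{R} below. She left open whether a speed exists when \eqref{R} fails, and how it would compare with $v$ and with Kingman's speed $2/t$. Fluctuations around $v$ have since been found for several classes of $\Lambda$-coalescents \cite{LT1,LT2}. In the other direction, Gonz\'alez Casanova, Mir\'o Pina, Schertzer and Siri-J\'egousse \cite{GMSS} showed that for a family of Dirichlet coalescents the rescaled number of blocks remains random. They asked for conditions that separate deterministic from stochastic descent.

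Outside the regular class it is also unclear which coalescents come down from infinity. Schweinsberg \cite{Sch} gave a sufficient condition and showed that it is not necessary. Herriger and M\"ohle \cite{HM} improved it, obtained a criterion for the coalescents that they call non-critical, and stated a conjecture for the general case.

This paper answers these questions. Theorem~\ref{T:random} extends the law of large numbers of \cite{BBL} to every $\Xi$, with a random speed $V$ that depends only on the times and sizes of the merger events. Theorems~\ref{T:weak} and~\ref{T:strong} determine exactly when there is a speed in probability and when there is an almost sure speed. Theorem~\ref{T:cdi} characterizes coming down from infinity. This last criterion is variational; we do not reduce it to a series test.

The proof of Theorem~\ref{T:random} adapts the method of \cite{BBL}, which combines a martingale estimate for $\log N$ with a deterministic comparison lemma. The new point is to compare $N$ with a process that sees the same merger events. What remains is sampling noise, and this can be bounded for every $\Xi$. The equation for $V$ has the form of the cumulant equation of a continuous-state branching process in a varying environment (see \cite{BS}), although we do not use this. Non-expansive flows were used to study coming down from infinity by Bansaye \cite{Ban}. The criterion in Theorem~\ref{T:strong} is modelled on those of Prokhorov \cite{Pro} and Nagaev \cite{Nag} for the strong law of large numbers. Theorem~\ref{T:cdi} rests on a sector condition, a familiar tool for capacities of nonreversible chains (see \cite{GL}).

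Section~\ref{S:prelim} fixes the notation, Section~\ref{S:results} states the results, and Section~\ref{S:proofs} proves them. One estimate on an occupancy problem is left to the Appendix.

\section{Definitions and preliminaries}\label{S:prelim}

\subsection{Notation}

Let $\Delta$ be the set of sequences $x_1\ge x_2\ge\dots\ge0$ with $|x|:=\sum_ix_i\le1$, and put $S(x):=\sum_ix_i^2$. Let $\Delta_f$ be the set of $x\in\Delta$ with $|x|=1$ and finitely many nonzero coordinates. We write $f\asymp g$ if $f/g$ is bounded away from $0$ and $\infty$, and we set $\infty/\infty:=1$. Except in the two examples, $C$ denotes an absolute constant and $C_\theta$ a constant depending only on $\theta$. Their values may change from line to line.

\subsection{$\Xi$-coalescents}

Let $\Xi$ be a finite nonzero measure on $\Delta$. After a linear change of time we may assume that $\Xi(\Delta)=1$. Put $a:=\Xi(\{0\})$ and $\nu(dx):=\Xi(dx)/S(x)$ on $\Delta\setminus\{0\}$, so that
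\begin{equation}\label{mass}
a+\int S\,d\nu=1 .
\end{equation}
Let $\pi$ be a Poisson point process on $(0,\infty)\times\Delta$ with intensity $\bar\nu(dt,dx):=dt\,\nu(dx)$, and let $\tilde\pi:=\pi-\bar\nu$.

We use the Poisson construction of \cite{Sch}, started from the partition of $\mathbb N$ into singletons. Each pair of blocks merges at rate $a$. In addition, at each atom $(t,x)$ of $\pi$ the blocks are coloured independently. A block receives colour $i\in\mathbb N$ with probability $x_i$, and a uniform colour in $(0,1)$ with probability $1-|x|$. Blocks of equal colour then merge. The $\Lambda$-coalescents are the case where $x_2=0$ for $\Xi$-almost every $x$.

Let $Y_n(x)$ be the number of distinct values among the first $n$ terms of an i.i.d.\ sequence of such colours. Let $N^n_t$ be the number of blocks that meet $\{1,\dots,n\}$, so that $N^n_t\uparrow N_t$. Then $N^n$ is a Markov chain. For $2\le j\le k$ it jumps from $k$ to a state smaller than $j$ at rate
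\begin{equation}\label{K}
K(k,j):=a\binom k2\1_{\{j=k\}}+\int\P(Y_k(x)<j)\,\nu(dx).
\end{equation}
The mean rate of decrease in state $k$ is $\gamma_k:=\sum_{j=2}^kK(k,j)$.

For $q>0$ define
\[
h_x(q):=\frac1q\sum_i(e^{-qx_i}-1+qx_i),\qquad
\varphi_x(q):=q(1-h_x(q))=q(1-|x|)+\sum_i(1-e^{-qx_i}).
\]
Thus $\varphi_x(q)$ is the mean number of colours among a Poisson($q$) number of blocks, and $h_x(q)$ is the proportion of blocks lost. Put
\[
b(q):=\frac{aq}2+\int h_x(q)\,\nu(dx),\qquad \psi(q):=q\,b(q),\qquad \sigma^2(q):=\int h_x(q)^2\,\nu(dx),
\]
and
\[
u(q):=\int_q^\infty\frac{dp}{\psi(p)} .
\]
We write $u<\infty$ if this integral converges. In that case $u$ is a decreasing bijection of $(0,\infty)$, and its inverse $v$ satisfies $v'=-\psi(v)$ and $v(0+)=\infty$.

We recall three known facts.
\begin{itemize}
\item If $\Xi(\Delta_f)=0$, then either the coalescent comes down from infinity, or almost surely $N_t=\infty$ for all $t$ \cite[Lemma 31]{Sch}.
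\item If $\sum_k1/\gamma_k<\infty$, or equivalently $u<\infty$, then the coalescent comes down from infinity (\cite[Proposition 32]{Sch}; see \cite{Lim} for the equivalence). For $\Lambda$-coalescents the converse holds \cite{Sch1}.
\item If $\Xi(\Delta_f)=0$, $u<\infty$ and
\begin{equation}\label{R}
\int|x|^2\,\nu(dx)<\infty,\tag{R}
\end{equation}
then $v$ is an almost sure speed \cite{Lim}. Every $\Lambda$-coalescent satisfies \eqref{R}, and this case is the main theorem of \cite{BBL}.
\end{itemize}

\section{Main results}\label{S:results}

For $q>0$ let $V^q$ be the solution of
\begin{equation}\label{V}
V^q_t=q-\frac a2\int_0^t(V^q_s)^2\,ds-\int_{(0,t]\times\Delta}V^q_{s-}\,h_x(V^q_{s-})\,\pi(ds,dx).
\end{equation}
In words, $V^q$ jumps from $p$ to $\varphi_x(p)$ at each atom $(t,x)$. By Lemma~\ref{L:flow} below, the solution is unique and nondecreasing in $q$. We call $V_t:=\lim_{q\to\infty}V^q_t\in(0,\infty]$ the \emph{random speed}. It is a function of $\pi$ alone. Replacing $\pi$ by its intensity in \eqref{V} gives the equation for $v$.

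\begin{theorem}\label{T:random}
Let $\Xi$ be any probability measure on $\Delta$, and put $X_t:=\sup_{0<s\le t}|\log(N_s/V_s)|$. Then
\[
\E X_t^2\le Ct\quad(t\le1),\qquad \E e^{\theta X_1}\le C_\theta\quad(\theta>0).
\]
In particular the coalescent comes down from infinity if and only if almost surely $V_t<\infty$ for all $t>0$. Moreover, as $t\to0$,
\[
\sup_{0<s\le t}\Big|\frac{N_s}{V_s}-1\Big|\to0\qquad\text{almost surely and in $L^d$ for every $d\ge1$.}
\]
\end{theorem}

The order $t$ cannot be improved. For Kingman's coalescent $V_t=2/t$, and $(N_t/V_t-1)/\sqrt t$ has a nondegenerate Gaussian limit (see \cite{LT2}).

We turn to deterministic speeds. When $u<\infty$, let
\[
A_x(p):=u(\varphi_x(p))-u(p).
\]
This is the time that $v$ needs to cover the jump from $p$ to $\varphi_x(p)$. Near level $q$, the function $v$ changes by a constant factor in a time of order $1/b(q)$. Measuring $A_x(p)$ in this unit leads to the truncated variance
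\[
W(q):=\int_q^\infty\!\!\int\min\{1,\,b(q)A_x(p)\}^2\,\nu(dx)\,\frac{dp}{\psi(p)} .
\]

\begin{theorem}\label{T:weak}
For every $\Xi$ the following are equivalent.
\begin{itemize}
\item[(a)] There is a speed in probability.
\item[(b)] $u<\infty$, and $N_t/v(t)\to1$ in probability as $t\to0$.
\item[(c)] $u<\infty$, and $W(q)\to0$ as $q\to\infty$.
\end{itemize}
\end{theorem}

The almost sure criterion uses the intervals on which $b$ doubles. If $b$ is unbounded, as it is when $u<\infty$, define for $k\ge0$
\[
q_k:=b^{-1}(2^k),\qquad \tau_k:=\int_{q_k}^{q_{k+1}}\frac{dq}{\psi(q)},\qquad D_k:=\int_{q_k}^{q_{k+1}}\sigma^2(q)\,\frac{dq}{\psi(q)} .
\]
If $u<\infty$, put also $t_k:=u(q_k)$ and $I_k:=(t_{k+1},t_k]$. For $\eps>0$ let $\rho_k(\eps)$ be the unique $\rho\in(0,1)$ such that
\begin{equation}\label{rho}
\int_{I_k\times\Delta}z\,(\rho^{-z}-1)\,d\bar\nu=1,\qquad\text{where}\quad z=z(t,x):=\min\Big\{1,\frac{h_x(v(t))}\eps\Big\}.
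\end{equation}
The left side is at most $(\rho^{-1}-1)D_k/\eps^2<\infty$, and it decreases continuously from $\infty$ to $0$. (If $\nu=0$, set $\rho_k(\eps):=0$. Then $V=v$ and the next theorem reduces to Theorem~\ref{T:random}.)

\begin{theorem}\label{T:strong}
For every $\Xi$ the following are equivalent.
\begin{itemize}
\item[(a)] There is an almost sure speed.
\item[(b)] $u<\infty$, and $\sup_{0<s\le t}|N_s/v(s)-1|\to0$ as $t\to0$, almost surely and in $L^d$ for every $d\ge1$.
\item[(c)] $u<\infty$, and $\sum_k\rho_k(\eps)<\infty$ for every $\eps>0$.
\end{itemize}
\end{theorem}

\begin{coro}\label{C:main}
\textup{(i)} Any speed $w$ satisfies $w(t)\sim v(t)\ge2/t$. A coalescent with $u=\infty$ has no speed, even if it comes down from infinity.

\textup{(ii)} If $u<\infty$ and $\int_1^\infty\sigma^2(q)\,dq/\psi(q)<\infty$, then $v$ is an almost sure speed.
\end{coro}

\begin{proof}
Part (i) follows from Theorem~\ref{T:weak} and the bound $\psi(q)\le q^2/2$. For (ii), the remark after \eqref{rho} gives $\rho_k(\eps)\le D_k/\eps^2$, which is summable.
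\end{proof}

Condition \eqref{R} says that $\sigma^2$ is bounded, so part (ii) already contains the laws of large numbers of \cite{BBL} and \cite{Lim}. The next family shows that the true range is much larger, and that all three behaviours occur with one and the same $\psi$.

\begin{proposition}\label{P:ex}
Fix $\beta\ge0$. For $k\ge1$ let $x^{(k)}$ have $2^ks_k$ coordinates equal to $2^{-k}$ and no other nonzero coordinate, where $2^ks_k\in\mathbb N$, $s_k\le1/2$ and $s_k\asymp(\log(k+1))^{-\beta}$. Let $\Xi$ give $x^{(k)}$ a mass proportional to $2^{-k/2}$. Then $\psi$ does not depend on $(s_k)$, the coalescent comes down from infinity, and \eqref{R} fails. There is no speed if $\beta=0$. There is a speed in probability but no almost sure speed if $0<\beta\le1$. There is an almost sure speed if $\beta>1$.
\end{proposition}

Our last theorem concerns coming down from infinity itself. Recall \eqref{K}. For a nonnegative sequence $\mu=(\mu_k)_{k\ge2}$ define its energy
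\[
\cE(\mu):=\sum_{2\le j\le k}K(k,j)\,\mu_j\mu_k .
\]
Let $\Capa:=\sup1/\cE(\mu)$, where the supremum is over finitely supported probability vectors $\mu$. Let $\zeta:=\inf\{t:N_t=1\}$.

\begin{theorem}\label{T:cdi}
For every $\Xi$ we have $\Capa/16\le\E\zeta\le\Capa$. If $\Xi(\Delta_f)=0$, then the coalescent comes down from infinity if and only if $\Capa<\infty$, and this holds if and only if every nonnegative sequence of finite energy is summable.
\end{theorem}

For comparison, Schweinsberg's condition $\sum1/\gamma_k<\infty$ says that every nonnegative sequence with $\sum_k\gamma_k\mu_k^2<\infty$ is summable. It is therefore the criterion of Theorem~\ref{T:cdi} with $\mu_j$ replaced by $\mu_k$ in the energy. The case $\Xi(\Delta_f)>0$ reduces to the case $\Xi(\Delta_f)=0$ \cite[Section 5.5]{Sch}: if $\nu(\Delta_f)=\infty$ the coalescent comes down from infinity, and otherwise the mass on $\Delta_f$ can be removed without affecting the answer.

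One might hope to obtain a series test by using the drift of $\log N$ instead of the drift of $N$. This fails.

\begin{proposition}\label{P:log}
There is a $\Xi$ with $a=0$ and $\Xi(\Delta_f)=0$ whose coalescent comes down from infinity, although
\[
\sum_{n\ge2}\frac1{\gamma^*_n}=\infty,\qquad\text{where}\quad\gamma_n^*:=n\int\log\frac n{\E Y_n(x)}\,\nu(dx).
\]
\end{proposition}

We believe that convergence of this series is the condition conjectured in \cite{HM} to be necessary. We have not checked their exact formulation, and we claim only the proposition as stated.

\section{Martingale based arguments}\label{S:proofs}

We begin with three lemmas that are used throughout.

\begin{lemma}\label{L:facts}
Let $q>0$ and $\lambda\ge1$.
\begin{itemize}
\item[(i)] The functions $h_x$ and $\varphi_x$ are increasing, and
\begin{gather*}
h_x(\lambda q)\le\lambda h_x(q),\qquad \varphi_x(\lambda q)\le\lambda\varphi_x(q),\\
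h_x(q)\le\min\{|x|,qS(x)/2\},\qquad 1/\varphi_x(q)\le1/q+S(x).
\end{gather*}
\item[(ii)] The function $b$ is strictly increasing and concave with $b(0+)=0$, and $q^2b'(q)$ is nondecreasing. Moreover $\psi(q)\le\psi(\lambda q)\le\lambda^2\psi(q)$.
\item[(iii)] If $b$ is unbounded, then $\tau_k\ge2^{-k-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $h_x(q)=\sum_ix_i\chi(qx_i)$, where $\chi(y):=\int_0^1(1-e^{-yr})\,dr$. The function $\chi$ is increasing and concave, $\chi(y)\le\min\{1,y/2\}$, and $y^2\chi'(y)=1-(1+y)e^{-y}$ is increasing. This gives (i) and (ii), except for the bound on $1/\varphi_x$. For that bound, let $\xi$ equal $x_i$ with probability $x_i$, and $0$ with probability $1-|x|$. Since $1-\chi(y)\ge1/(1+y)$, Jensen's inequality gives
\[
\varphi_x(q)/q=\E[1-\chi(q\xi)]\ge1/(1+qS(x)).
\]
Finally, concavity gives $qb'(q)\le b(q)$. Hence $1/\psi\ge b'/b^2$, and integration yields (iii).
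\end{proof}

Write $\Phi_{s,t}(q)$, $t\ge s$, for the solution of \eqref{V} started from $q$ at time $s$.

\begin{lemma}\label{L:flow}
Almost surely $\Phi_{s,t}(q)$ exists and is unique for all $s\le t$ and $q>0$. For $\lambda\ge1$,
\begin{gather}
\Phi_{s,t}(q)\le\Phi_{s,t}(\lambda q)\le\lambda\Phi_{s,t}(q),\label{nonexp}\\
\frac1{\Phi_{s,t}(q)}\le\frac1q+\frac{a(t-s)}2+\int_{(s,t]\times\Delta}S\,d\pi .\label{lowV}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{mass}, $\int_{(0,t]\times\Delta}S\,d\pi<\infty$ almost surely. The derivative of $p\mapsto ph_x(p)$ lies between $0$ and $pS(x)$. So on bounded sets \eqref{V} is a Stieltjes equation with Lipschitz coefficients. By Gronwall's lemma it has a unique solution, which is the limit as $\eps\to0$ of the solutions that use only the finitely many atoms with $S(x)>\eps$. These approximations are compositions of maps $\varphi_x$ and $p\mapsto p/(1+arp/2)$. They satisfy \eqref{nonexp} and \eqref{lowV} by Lemma~\ref{L:facts}(i).
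\end{proof}

By \eqref{nonexp}, $\Phi_{s,t}$ does not increase distances on the logarithmic scale. Its law depends only on $t-s$, and it is independent of the past at time $s$. Also $V_t=\Phi_{s,t}(V_s)$ when $V_s<\infty$, and $V_{0+}=\infty$ by \eqref{lowV}.

The next lemma is a version of \cite[Lemma 10]{BBL} that allows jumps.

\begin{lemma}\label{L:det}
Let $y$ and $c$ be c\`adl\`ag functions on $[0,T]$ vanishing at $0$, with $c$ of finite variation, and let $e:=y-c$. Suppose that the measure $dc$ is nonnegative on $\{s:e(s-)\ge0\}$ and nonpositive on $\{s:e(s-)\le0\}$, and that $|c(s)-c(s-)|\le|e(s-)|$ for all $s$. Then $\sup|e|\le2\sup|y|$.
\end{lemma}

\begin{proof}
Let $M:=\sup|y|$. By symmetry it suffices to show that $c\le M$. The hypotheses place $c(s)$ between $c(s-)$ and $y(s-)$, so $c(s-)\le M$ implies $c(s)\le M$. Suppose that $c(t)>M$, and let $s:=\sup\{r\le t:c(r)\le M\}$. Then $c(s)\le M$, so $s<t$. For $r\in(s,t]$ we have $c(r-)\ge M$ and hence $e(r-)\le0$. Therefore $c(t)\le c(s)\le M$, a contradiction.
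\end{proof}

\subsection{Proof of Theorem \ref{T:random}}

Fix $n$. Let $J_x(q):=\log(q/\varphi_x(q))$, so that $0\le J_x(q)\le qS(x)$. Define
\begin{align*}
Z_t&:=\log\frac{N^n_t}n+\frac a2\int_0^tN^n_s\,ds+\int_{(0,t]\times\Delta}J_x(N^n_{s-})\,\pi(ds,dx),\\
\Gamma_t&:=\frac a2\int_0^t(N^n_s-V^n_s)\,ds+\int_{(0,t]\times\Delta}\big(J_x(N^n_{s-})-J_x(V^n_{s-})\big)\,\pi(ds,dx).
\end{align*}
By \eqref{V}, $\log(N^n_t/V^n_t)=Z_t-\Gamma_t$. Since $J_x$ is increasing, $d\Gamma_s$ has the sign of $\log(N^n_{s-}/V^n_{s-})$. Since $\varphi_x$ is also increasing, $|J_x(q)-J_x(q')|\le|\log(q/q')|$. Thus Lemma~\ref{L:det} applies to each path:
\begin{equation}\label{XZ}
X^n_t:=\sup_{s\le t}\big|\log(N^n_s/V^n_s)\big|\le2\sup_{s\le t}|Z_s| .
\end{equation}

Suppose that $N^n$ is in state $j$. At an atom $(t,x)$, the process $Z$ jumps by a variable distributed as $\log\xi_{j,x}$, where $\xi_{j,x}:=Y_j(x)/\varphi_x(j)$. At rate $a\binom j2$ it jumps by $\log(1-1/j)$. Hence the drift of $Z$, its infinitesimal variance, and the drift of $e^{\theta Z}$ divided by $e^{\theta Z}$ are, respectively,
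\begin{gather*}
a\Big[\frac j2+\binom j2\log\Big(1-\frac1j\Big)\Big]+\int\E\log\xi_{j,x}\,\nu(dx),\\
a\binom j2\log^2\Big(1-\frac1j\Big)+\int\E\log^2\xi_{j,x}\,\nu(dx),\\
a\Big[\frac{\theta j}2+\binom j2\Big(\Big(1-\frac1j\Big)^\theta-1\Big)\Big]+\int(\E\xi_{j,x}^\theta-1)\,\nu(dx).
\end{gather*}
The terms containing $\binom j2$ are absent if $j=1$. The coefficients of $a$ are bounded in $j$ by Taylor's formula. By Lemma~\ref{L:occ} in the Appendix, the three integrands are bounded in absolute value by $CS(x)$, $CS(x)$ and $C_\theta S(x)$. In view of \eqref{mass}, the three quantities are bounded by $C$, $C$ and $C_\theta$.

Doob's inequality now gives $\E\sup_{s\le t}Z_s^2\le Ct$ for $t\le1$. Also $e^{\theta Z_t-C_\theta t}$ is a supermartingale for each real $\theta$. Hence $\P(\sup_{s\le1}|Z_s|>y)\le C_\theta e^{-\theta y}$ for all $\theta,y>0$. By \eqref{XZ}, the two bounds of the theorem hold for $X^n$, uniformly in $n$.

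Since $N^n_s\uparrow N_s$ and $V^n_s\uparrow V_s$, we have $X_t\le\liminf_nX^n_t$. Fatou's lemma gives the bounds for $X$. As $X$ is monotone, $X_t\to0$ almost surely. The $L^d$ convergence follows by domination by $e^{X_1}$. \qed

\medskip
From now on we may replace $N$ by $V$ in all statements about speeds.

\subsection{Comparison with the differential equation}

Let $\bar v$ solve $\bar v'=-\psi(\bar v)$ on an interval $[r,r']$. Put
\[
R_t:=\Phi_{r,t}(\bar v(r))/\bar v(t),\qquad H(t,x):=h_x(\bar v(t)).
\]
The process $R$ has no upward jumps, and \eqref{V} gives
\begin{equation}\label{Req}
dR_t=-\kappa_t(R_t-1)\,dt-dM_t,\qquad M_t:=\int_{(r,t]\times\Delta}f\,d\tilde\pi,
\end{equation}
where
\[
\kappa_t:=R_t\,\frac{b(R_t\bar v(t))-b(\bar v(t))}{R_t-1},\qquad f(t,x):=R_{t-}\,h_x(R_{t-}\bar v(t)).
\]
Let $\kappa^0_t:=\bar v(t)b'(\bar v(t))$, and set $\kappa_t:=\kappa_t^0$ when $R_t=1$. By Lemma~\ref{L:facts}(ii), $b'(y\bar v)$ lies between $b'(\bar v)$ and $b'(\bar v)/y^2$. Integrating in $y$ from $1$ to $R_t$, and using Lemma~\ref{L:facts}(i) for $f$, we find that
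\begin{equation}\label{between}
\kappa_t\text{ lies between }\kappa^0_t\text{ and }R_t\kappa^0_t,\qquad f\text{ lies between }R_{t-}H\text{ and }R_{t-}^2H .
\end{equation}
A change of variables gives
\[
\ell:=\int_r^{r'}\kappa^0_t\,dt=\log\frac{b(\bar v(r))}{b(\bar v(r'))},\qquad
D:=\int_{(r,r']\times\Delta}H^2\,d\bar\nu=\int_{\bar v(r')}^{\bar v(r)}\sigma^2(q)\,\frac{dq}{\psi(q)} .
\]

\begin{lemma}\label{L:local}
\textup{(i)} For $0<\eta\le1$, $\P(\sup_{[r,r']}|R-1|\ge\eta)\le256D/\eta^2$.

\textup{(ii)} There is an absolute constant $\delta_0\in(0,2^{-12}]$ such that, if $0<D\le\delta_0$ and $\ell\le\delta_0$, then
\[
\E\min\{(R_{r'}-c)^2,4\}\ge D/8\qquad\text{for all }c\in[0,2].
\]
\end{lemma}

\begin{proof}
Let $T:=r'\wedge\inf\{t:R_t\ge2\}$. Up to time $T$ we have $R\le2$ and $f\le4H$. By Lemma~\ref{L:det} and Doob's inequality,
\begin{equation}\label{RL2}
\E\sup_{t\le T}(R_t-1)^2\le4\,\E\sup_{t\le T}M_t^2\le256D .
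\end{equation}
This proves (i).

For (ii), let $M^0_t:=\int_{(r,t]\times\Delta}H\,d\tilde\pi$ and $L:=R-1+M^0$. Up to time $T$ we have $\int\kappa\,dt\le2\ell$ and $|f-H|\le3|R_{t-}-1|H$. So \eqref{Req} and \eqref{RL2} give
\[
\E\sup_{t\le T}L_t^2\le C(\ell^2D+D^2)\le C\delta_0D .
\]
The jumps of $M^0$ are positive, and $e^{-y}-1+y\le y^2/2$ for $y\ge0$. The exponential martingale therefore gives $\P(\inf M^0\le-1/2)\le e^{-1/(8D)}$. If $T<r'$ then $L_T-M^0_T=1$, so
\[
\P(T<r')\le C\delta_0D+e^{-1/(8D)}\le C\delta_0D .
\]
Next, $\E M_T^0=0$ and $\E(M^0_T)^2\ge D\,\P(T=r')$. If $\delta_0$ is small, it follows that
\[
\|R_T-c\|_2\ge\|M^0_T\|_2-\|L_T\|_2\ge\sqrt D/2 .
\]
Since $(R_T-c)^2\le4$, the expectation in (ii) is at least $D/4-4\P(T<r')$. This is at least $D/8$ if $\delta_0$ is small enough.
\end{proof}

\subsection{Proof of Theorem \ref{T:weak}}

It is clear that (b) implies (a). Steps 1--3 show that (a) implies (b) and (c), and Step 4 shows that (c) implies (b).

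Assume that $V_t/w(t)\to1$ in probability. By monotonicity, almost surely $V_t<\infty$ for all $t>0$. This forces $b$ to be unbounded. Indeed, otherwise $a=0$ and $\int|x|\,\nu(dx)<\infty$. The product of $1-|x|$ over the atoms before time $1$ is then positive with positive probability, and $V^q_1/q$ is at least this product.

For large $q$ put
\[
m(q):=\sup\{t>0:\P(V_t>q)\ge1/2\}.
\]
Then $m(q)>0$, and $m(q)\to0$ as $q\to\infty$. Since $V$ is monotone and has no fixed times of discontinuity, $q$ is a median of $V_{m(q)}$. Hence $w(m(q))/q\to1$, and
\begin{equation}\label{median}
V_{m(q)}/q\to1\qquad\text{in probability as }q\to\infty .
\end{equation}

\medskip\noindent\emph{Step 1: $D_k\to0$.}
Suppose that $\limsup D_k>0$. Cut $[q_k,q_{k+1}]$ into $\lceil1/\delta_0\rceil$ intervals on which $\log b$ has equal increments, and shorten a suitable one. In this way we find $\delta\in(0,\delta_0]$ and a sequence of intervals $[q',q]$, with $q'\to\infty$, such that
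\[
\log\frac{b(q)}{b(q')}\le\delta_0,\qquad\int_{q'}^q\sigma^2(p)\,\frac{dp}{\psi(p)}=\delta .
\]
Let $\tau:=\int_{q'}^qdp/\psi(p)$ and $R^*:=\Phi_{m(q),m(q)+\tau}(q)/q'$. By Lemma~\ref{L:local}(i), $\P(|R^*-1|<1/2)\ge3/4$. As $V_\tau\ge\Phi_{0,\tau}(q)$, we get $\P(V_\tau\ge q'/2)\ge3/4$. Since $q'\to\infty$, this implies $\tau\to0$.

Therefore $V_{m(q)+\tau}/w(m(q)+\tau)\to1$ in probability. By \eqref{median} and \eqref{nonexp}, it follows that $R^*/c\to1$ in probability, where $c:=w(m(q)+\tau)/q'$ is deterministic. Then $c\le2$ eventually, and $R^*-c\to0$ in probability. This contradicts Lemma~\ref{L:local}(ii).

\medskip\noindent\emph{Step 2: (b) holds.}
Write $m_k:=m(q_k)$, and let $v^k$ solve the differential equation with $v^k(0)=q_{k+1}$. By Step 1, Lemma~\ref{L:local}(i), \eqref{median} and \eqref{nonexp},
\begin{equation}\label{track}
\sup_{0\le s\le\tau_k+\tau_{k-1}+\tau_{k-2}}\Big|\log\frac{V_{m_{k+1}+s}}{v^k(s)}\Big|\to0\qquad\text{in probability.}
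\end{equation}
Fix $\eta\in(0,1/2)$. By Lemma~\ref{L:facts}(iii), the times $\tau_k\pm\eta2^{-k}$ lie in $[0,\tau_k+\tau_{k-1}]$. On this interval $-(\log v^k)'=b(v^k)\ge2^{k-1}$, and $v^k(\tau_k)=q_k$. So
\[
v^k(\tau_k-\eta2^{-k})\ge q_ke^{\eta/2},\qquad v^k(\tau_k+\eta2^{-k})\le q_ke^{-\eta/2}.
\]
By \eqref{track} and the definition of $m_k$, we have $|m_k-m_{k+1}-\tau_k|\le\eta2^{-k}$ for large $k$. Summing over $k$ shows that $u<\infty$ and that $m_k=t_k+o(2^{-k})$. In particular $v^k(s)=v(t_{k+1}+s)$.

For large $k$ and $t\in I_{k-1}$, the time $s=t-m_{k+1}$ is in the range of \eqref{track}. Moreover
\[
|\log(v^k(s)/v(t))|\le2^{k+1}|m_{k+1}-t_{k+1}|\to0 .
\]
Hence $V_t/v(t)\to1$ in probability.

\medskip\noindent\emph{Step 3: (c) holds.}
For $\varphi_x(p)\le y\le p$ we have $(y/p)^2\psi(p)\le\psi(y)\le\psi(p)$. Integrating $1/\psi$ over this range gives
\begin{equation}\label{Abound}
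(1-h_x(p))\,A_x(p)\le\frac{h_x(p)}{b(p)}\le A_x(p).
\end{equation}
Let $\alpha_j:=2^{-j-2}$ and
\[
B_j:=\{(s,x):s\le t_j,\ A_x(v(s))\ge\alpha_j\}.
\]
We claim that $\bar\nu(B_j)\to0$. Let $G_j:=\{V_{t_j}\le q_je^{-1/16}\}$, so that $\P(G_j)\to0$ by Step 2.

Add to $\pi$ an atom $(s,x)\in B_j$. Since $\varphi_x(v(s))\le v(s+\alpha_j)$, the value of $V_{t_j}$ becomes
\[
\Phi_{s,t_j}(\varphi_x(V_s))\le\max\{1,V_s/v(s)\}\ \Phi_{s,t_j}(v(s+\alpha_j)).
\]
The last factor has the law of $\Phi_{s+\alpha_j,t_j+\alpha_j}(v(s+\alpha_j))$. By Step 2 and \eqref{nonexp}, its ratio to $v(t_j+\alpha_j)$ tends to $1$ in probability, uniformly in $s\le t_j$. Also $v(t_j+\alpha_j)\le q_je^{-1/8}$, because $\alpha_j\le\tau_{j-1}$. So for large $j$ and all $(s,x)\in B_j$, the augmented configuration belongs to $G_j$ with probability at least $1/2$.

Let $B\subset B_j$ satisfy $\bar\nu(B)\le1$. The Mecke formula \cite[Theorem 4.1]{LP} and the Cauchy--Schwarz inequality give
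\[
\tfrac12\bar\nu(B)\le\int_B\P(\pi+\delta_{(s,x)}\in G_j)\,\bar\nu(ds,dx)=\E[\pi(B)\1_{G_j}]\le\big(2\bar\nu(B)\P(G_j)\big)^{1/2}.
\]
Thus $\bar\nu(B)\le8\P(G_j)$. As $\bar\nu$ is $\sigma$-finite and has no atoms, the claim follows.

Now let $p\in(q_i,q_{i+1}]$ with $i\ge k$, and abbreviate $h=h_x(p)$ and $A=A_x(p)$. If $h\le1/2$, then $(2^kA)^2\le4\cdot4^{k-i}h^2$ by \eqref{Abound}. If $h>1/2$, then $A\ge\alpha_i$. Let $j\in[k,i]$ be the smallest index with $A\ge\alpha_j$. Then $(u(p),x)\in B_j$ and $\min\{1,2^kA\}^2\le4^{k-j}$. Integration gives
\begin{equation}\label{WD}
W(q_k)\le\sum_{j\ge k}4^{k-j}\big(4D_j+\bar\nu(B_j)\big)\to0 .
\end{equation}
Since $W(q)\le4W(q_k)$ for $q\in[q_k,q_{k+1}]$, condition (c) follows.

\medskip\noindent\emph{Step 4: (c) implies (b).}
We first bound the time that $V^q$ spends in $(p,2p]$. The process $\min\{\max\{V^q,p/2\},2p\}$ is nonincreasing, and its total decrease is at most $3p/2$. While $V^q\in(p,2p]$, each jump of this process is at least half the jump of $V^q$. So it then decreases at mean rate at least $\psi(p)/2$. Therefore
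\begin{equation}\label{green}
\E\int_0^\infty\1_{\{p<V^q_s\le2p\}}\,ds\le\frac{3p}{\psi(p)}\le12\int_p^{2p}\frac{dy}{\psi(y)} .
\end{equation}
Next, write
\[
A_x(p)=p\,h_x(p)\int_0^1\frac{dr}{\psi(r\varphi_x(p)+(1-r)p)} .
\]
By Lemma~\ref{L:facts}, $A_x(p')/A_x(p)\in[1/4,4]$ for $p'\in[p,2p]$. We may thus apply \eqref{green} on the intervals $(2^iq_j,2^{i+1}q_j]$, $i\ge0$, and obtain
\begin{equation}\label{gj}
g_j:=\E\int_0^\infty\1_{\{V^q_s>q_j\}}\int\min\{1,2^jA_x(V^q_s)\}^2\,\nu(dx)\,ds\le C\,W(q_j).
\end{equation}

Fix $k$ and $q>q_k$. Let $U_t:=u(V^q_t)$ and $T:=\inf\{t:V^q_t\le q_k\}$. From \eqref{V} and the definition of $b$,
\[
U_t-U_0-t=\int_{(0,t]\times\Delta}A_x(V^q_{s-})\,\pi(ds,dx)-\int_0^t\!\!\int\frac{h_x(V^q_s)}{b(V^q_s)}\,\nu(dx)\,ds .
\]
Put $\hat A:=\min\{A,2^{-k}\}$. Outside an event of probability at most $g_k$, no atom up to time $T$ has $A_x(V^q_{s-})>2^{-k}$. In that case, for $t\le T$,
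\begin{equation}\label{clock}
2^k(U_t-U_0-t)=2^k\!\int_{(0,t]\times\Delta}\!\hat A_x(V^q_{s-})\,d\tilde\pi+2^k\!\int_0^t\!\!\int\Big(\hat A_x(V^q_s)-\frac{h_x(V^q_s)}{b(V^q_s)}\Big)\nu(dx)\,ds .
\end{equation}
The first term, stopped at $T$, is a martingale with second moment at most $g_k$. For the second term we claim that, if $p\in(q_i,q_{i+1}]$ and $i\ge k$, then
\[
0\le2^k\Big(\hat A-\frac h{b(p)}\Big)\le2\sum_{j=k}^i2^{k-j}\min\{1,2^jA\}^2 .
\]
The lower bound follows from \eqref{Abound} and $b(p)>2^k$. If $A\ge2^{-k}$, the upper bound follows from the term $j=k$. Otherwise the middle expression is at most $2^khA$, by \eqref{Abound}. If $2^{-i}\le A<2^{-k}$, use the term with $1\le2^jA<2$. If $A<2^{-i}$, use the term $j=i$ together with $h\le2^{i+1}A$. This proves the claim. So the second term of \eqref{clock} is nondecreasing, and its mean at time $T$ is at most $2\sum_{j\ge k}2^{k-j}g_j$.

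Fix $\eta\in(0,1/8]$. By \eqref{gj} and (c), there are numbers $\eps_k\to0$, not depending on $q$, such that
\[
\P\Big(\sup_{t\le T}|U_t-U_0-t|\le\eta2^{-k}\Big)\ge1-\eps_k .
\]
Take $q$ so large that $U_0<\eta2^{-k}$. If $T<\infty$ then $U_T\ge t_k$. So on the above event $T\ge t_k-2\eta2^{-k}>t_{k+1}$. Letting $q\to\infty$, we obtain
\[
\P\big(|u(V_t)-t|\le\eta2^{-k}\big)\ge1-\eps_k\qquad\text{for }t\in I_{k+1}.
\]
On this event both $t$ and $u(V_t)$ are at least $t_{k+3}$, by Lemma~\ref{L:facts}(iii). Since $|(\log v)'|\le2^{k+3}$ on $[t_{k+3},\infty)$, we get $|\log(V_t/v(t))|\le8\eta$. This proves (b). \qed

\subsection{Proof of Theorem \ref{T:strong}}

Clearly (b) implies (a). If (a) holds, then Theorem~\ref{T:weak} shows that $u<\infty$ and $w\sim v$. So (a) is equivalent to
\begin{equation}\label{as}
u<\infty\quad\text{and}\quad V_t/v(t)\to1\ \text{ almost surely.}
\end{equation}
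We show that (c) is equivalent to \eqref{as}, and then that \eqref{as} implies (b). Throughout we use \eqref{Req} with $\bar v=v$. We write $\rho_k=\rho_k(\eps)$ and $\omega_k:=\log(1/\rho_k)$. Note that $\int_{I_k}\kappa_t^0\,dt=\log2$.

\medskip\noindent\emph{Step 1: (c) implies \eqref{as}.}
Fix $\eps<1/160$, and let $j$ be so large that $\rho_k\le\eps/8$ for $k\ge j$. For $l>j$ let $R_t:=\Phi_{t_l,t}(q_l)/v(t)$. Let $T$ be the first time that $R$ leaves $[1/2,2]$, and stop $M$ at $T$. Up to this time $f\le4H$ and $\kappa\ge\kappa^0/2$.

Let $j\le k<l$. By \eqref{rho}, the part of $I_k\times\Delta$ where $H>\eps$ has $\bar\nu$-measure at most $2\rho_k$. So it contains an atom with probability at most $2\rho_k$, and the integral of $f$ over it with respect to $\bar\nu$ is at most $8\rho_k\le\eps$.

Let $M'$ be the contribution to $M$ of the rest of $I_k\times\Delta$, and let $\theta=\pm\omega_k/(4\eps)$. There $|\theta|f\le\omega_kz$, so by \eqref{rho}
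\[
\int(e^{\theta f}-1-\theta f)\,d\bar\nu\le\omega_k\int z(e^{\omega_kz}-1)\,d\bar\nu=\omega_k .
\]
The exponential supermartingale gives $\P(\sup|M'|>8\eps)\le2e^{-2\omega_k+\omega_k}=2\rho_k$. Thus, with probability at least $1-4\sum_{k\ge j}\rho_k$,
\[
\sup_{t\in I_k}|M_t-M_{t_{k+1}}|\le9\eps\qquad\text{for all }j\le k<l .
\]
On this event, apply Lemma~\ref{L:det} on $I_k$ to the function $R_t-1-(R_{t_{k+1}}-1)\exp(-\int_{t_{k+1}}^t\kappa)$. It gives
\[
|R_t-1|\le|R_{t_{k+1}}-1|\exp\Big(-\frac12\int_{t_{k+1}}^t\kappa^0_s\,ds\Big)+18\eps,\qquad t\in I_k,\ t\le T .
\]
Start from $R_{t_l}=1$ and argue by downward induction on $k$. We get $|R_{t_k}-1|\le18\eps/(1-2^{-1/2})\le62\eps$ whenever $t_k\le T$, and $|R_t-1|\le80\eps$ for $t\le T\wedge t_j$. As $80\eps<1/2$, it follows that $T>t_j$.

By stationarity, with the same probability $|V^{q_l}_t/v(t+t_l)-1|\le80\eps$ for all $t\le t_j-t_l$. Letting $l\to\infty$ gives
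\[
\P\Big(\sup_{0<t<t_j}|V_t/v(t)-1|\le80\eps\Big)\ge1-4\sum_{k\ge j}\rho_k .
\]
Now let $j\to\infty$ and then $\eps\to0$.

\medskip\noindent\emph{Step 2: \eqref{as} implies (c).}
Since $\rho_k(\eps)$ is nonincreasing in $\eps$, we may assume that $\eps\le1$. Put $\delta:=2^{-14}\eps$. We know from the proof of Theorem~\ref{T:weak} that $D_k\to0$.

By \eqref{as}, the relative jumps $h_x(V_{t-})$ of $V$ tend to $0$ as $t\to0$. Also $H(t,x)\le\max\{1,v(t)/V_{t-}\}h_x(V_{t-})$. So almost surely only finitely many atoms before time $t_0$ have $H>\delta$, and therefore
\begin{equation}\label{big}
\sum_k\lambda_k<\infty,\qquad\text{where}\quad\lambda_k:=\bar\nu\big((I_k\times\Delta)\cap\{H>\delta\}\big).
\end{equation}
Let $R^k_t:=\Phi_{t_{k+1},t}(q_{k+1})/v(t)$ for $t\in I_k$, and let $G_k:=\{\sup_{I_k}|R^k-1|>\eps/48\}$. These events are independent. By \eqref{as} and \eqref{nonexp}, only finitely many of them occur. The second Borel--Cantelli lemma gives $\sum_k\P(G_k)<\infty$. It therefore suffices to show that, for large $k$,
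\begin{equation}\label{rhobound}
\rho_k\le2\lambda_k+3\P(G_k).
\end{equation}

If the set $\{H>\delta\}$ contributes at least $1/2$ to the integral in \eqref{rho}, then $\rho_k\le2\lambda_k$. Otherwise, let $H':=H\1_{\{H\le\delta\}}$. Then there is a $\theta\in(0,\omega_k/\eps]$ such that
\[
\int_{I_k\times\Delta}H(e^{\theta H'}-1)\,d\bar\nu=\frac\eps2 .
\]
Let $\Q$ be the law under which $\pi$ has intensity $e^{\theta H'}\bar\nu$ on $I_k\times\Delta$. Its relative entropy with respect to $\P$ is
\[
\int_{I_k\times\Delta}(\theta H'e^{\theta H'}-e^{\theta H'}+1)\,d\bar\nu\le\frac{\theta\eps}2\le\frac{\omega_k}2 .
\]

We show that $G_k$ is likely under $\Q$. Consider \eqref{Req} for $R^k$, and set $f=0$ after $R^k$ leaves $[1/2,2]$. Write
\[
M_{t_k}=M''+\int_{I_k\times\Delta}f\,(e^{\theta H'}-1)\,d\bar\nu,
\]
where $M''$ is the integral of $f$ with respect to $\pi-e^{\theta H'}\bar\nu$. Since $f\le4H$,
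\[
\E_\Q(M'')^2\le16\int_{I_k\times\Delta}H^2e^{\theta H'}\,d\bar\nu\le16(D_k+\delta\eps/2).
\]
On $G_k^c$, equation \eqref{Req} gives $|M_{t_k}|\le(1+2\log2)\eps/48\le\eps/16$. On the same event $f\ge H/4$, so the integral in the decomposition of $M_{t_k}$ is at least $\eps/8$. Hence $|M''|\ge\eps/16$ on $G_k^c$. For large $k$ we conclude that
\[
\Q(G_k^c)\le2^{12}(D_k+\delta\eps/2)/\eps^2\le1/4 .
\]
The entropy inequality gives $\Q(G_k)\log(1/\P(G_k))\le\omega_k/2+\log2$. Thus $\P(G_k)\ge2^{-4/3}\rho_k^{2/3}\ge\rho_k/3$, which proves \eqref{rhobound}.

\medskip\noindent\emph{Step 3: \eqref{as} implies (b).}
Now let $R_t:=V_t/v(t)$, and put $\eta(s):=\P(\sup_{t\le s}|\log R_t|\ge\frac12\log2)$. Then $\eta(s)\to0$ as $s\to0$. By \eqref{nonexp}, for each $r\in(0,s]$,
\[
\P\Big(\sup_{r\le t\le s}\Phi_{r,t}(v(r))/v(t)\ge2\Big)\le\eta(s).
\]
Let $T_i$ be the first time that $R$ reaches $2^i$, for $i\ge1$. As $R$ has no upward jumps, $R_{T_i}=2^i$ when $T_i<\infty$. So $V_t\le2^i\Phi_{T_i,t}(v(T_i))$ for $t\ge T_i$. The strong Markov property gives $\P(T_i\le s)\le\eta(s)^i$.

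Hence, for any given $d$, the variable $\sup_{t\le s}R_t$ is in $L^{2d}$ when $s$ is small. By Theorem~\ref{T:random} and the Cauchy--Schwarz inequality, $\sup_{t\le s}N_t/v(t)$ is then in $L^d$. Dominated convergence gives (b). \qed

\subsection{Proof of Theorem \ref{T:cdi}}

For nonnegative, finitely supported $\mu$ and $\mu'$, let $\cE(\mu,\mu'):=\sum_{2\le j\le k}K(k,j)\mu_k\mu'_j$. This form is not symmetric, but it satisfies a Cauchy--Schwarz inequality up to a constant.

\begin{lemma}\label{L:sector}
We have $\cE(\mu,\mu')\le4\sqrt{\cE(\mu)\cE(\mu')}$.
\end{lemma}

\begin{proof}
Let both sequences be supported in $\{2,\dots,n\}$. Fix a realization $F(k):=Y_k(x)$ of the colouring. Both $F(k)$ and $k-F(k)$ are nondecreasing in $k$. Put
\[
\cE_F(\mu,\mu'):=\sum_k\mu_k\,\mu'\big((F(k),k]\big).
\]
Let $k_0:=n$, $k_{i+1}:=F(k_i)$ and $P_i:=(k_{i+1},k_i]$. Every $k\le n$ outside these intervals has $F(k)=k$. For $k\in P_i$, monotonicity gives
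\[
(k_{i+1},k]\subset(F(k),k]\subset P_i\cup P_{i+1}.
\]
The first inclusion shows that $\cE_F(\mu,\mu)\ge\frac12\sum_i\mu(P_i)^2$, and likewise for $\mu'$. The second inclusion then gives
\[
\cE_F(\mu,\mu')\le\sum_i\mu(P_i)\big(\mu'(P_i)+\mu'(P_{i+1})\big)\le4\sqrt{\cE_F(\mu,\mu)\,\cE_F(\mu',\mu')}.
\]
By \eqref{K}, $\cE(\mu,\mu')=a\sum_k\binom k2\mu_k\mu'_k+\int\E[\cE_F(\mu,\mu')]\,\nu(dx)$. One more application of the Cauchy--Schwarz inequality completes the proof.
\end{proof}

Let $e_n$ be the mean time that $N^n$ takes to reach $1$. Then $e_1=0$ and $e_n\uparrow\E\zeta$. Put $d_j:=e_j-e_{j-1}\ge0$. Conditioning on the first jump from state $k$ gives
\[
\sum_{j=2}^kK(k,j)\,d_j=1,\qquad k\ge2 .
\]
Let $d^n:=(d_2,\dots,d_n,0,\dots)$. Then $\cE(d^n)=e_n$, so the probability vector $d^n/e_n$ has energy $1/e_n$. Thus $e_n\le\Capa$. If $\mu$ is any probability vector on $\{2,\dots,n\}$, then Lemma~\ref{L:sector} gives
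\[
1=\cE(\mu,d^n)\le4\sqrt{\cE(\mu)\,e_n}.
\]
Letting $n\to\infty$ proves that $\Capa/16\le\E\zeta\le\Capa$.

Suppose that the coalescent comes down from infinity. Then $\P(\zeta>2)<1$. By the Markov property and monotonicity in the number of blocks, $\P(\zeta>2i)\le\P(\zeta>2)^i$, so $\E\zeta<\infty$. Conversely, if $\E\zeta<\infty$ and $\Xi(\Delta_f)=0$, then the coalescent comes down from infinity by the dichotomy recalled in Section~\ref{S:prelim}.

Finally, if $\Capa<\infty$, then $(\sum_k\mu_k)^2\le\Capa\cdot\cE(\mu)$ for every nonnegative $\mu$, by truncation. If $\Capa=\infty$, choose finitely supported probability vectors $\mu^i$ with $\cE(\mu^i)\le4^{-i}$. By Lemma~\ref{L:sector}, $\mu:=\sum_{i\ge1}\mu^i$ has finite energy. In particular its terms are finite, and it is not summable. \qed

\subsection{The two examples}

\begin{proof}[Proof of Proposition \ref{P:ex}]
Let $c$ be the normalizing constant. We have $\nu(\{x^{(k)}\})=c2^{k/2}/s_k$ and $h_{x^{(k)}}(q)=s_k\chi(q2^{-k})$, where $\chi(y)\asymp\min\{1,y\}$. Hence, for $q\ge1$,
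\[
b(q)=c\sum_k2^{k/2}\chi(q2^{-k})\asymp q^{1/2},
\]
whatever the $s_k$. So $u<\infty$, $q_j\asymp4^j$ and $\tau_j\asymp2^{-j}$. Also $\int|x|^2\,d\nu=c\sum_k2^{k/2}s_k=\infty$.

The set $I_j\times\{x^{(k)}\}$ has $\bar\nu$-measure of order $2^{k/2-j}/s_k$, and on it $H\asymp s_k\min\{1,2^{2j-k}\}$. Summing over $k$ gives $D_j\asymp(\log j)^{-\beta}$. Since $h_x\le1/2$ for $\nu$-almost every $x$, \eqref{Abound} gives
\[
D_k/4\le W(q_k)\le4\sum_{j\ge k}4^{k-j}D_j .
\]
By Theorem~\ref{T:weak}, a speed in probability exists exactly when $\beta>0$.

Let $0<\beta\le1$. For large $j$, the term $k=2j$ alone shows that $\int_{I_j\times\Delta}z^2\,d\bar\nu\ge c'\eps^{-2}(\log j)^{-\beta}$, with $c'>0$ independent of $\eps$. Since $\rho^{-z}-1\ge z\log(1/\rho)$, we get $\log(1/\rho_j(\eps))\le\eps^2(\log j)^\beta/c'$. Thus $\sum_j\rho_j(\eps)=\infty$ for small $\eps$.

Let $\beta>1$, and insert $\rho=j^{-2}$ in the left side of \eqref{rho} for the interval $I_j$. For $k\ge j$ and large $j$ we have $2z\log j\le1$. So these terms contribute at most $4\eps^{-2}D_j\log j$, which tends to $0$. The terms $k<j$ contribute $O(j^22^{-j/2}(\log j)^\beta)$, which also tends to $0$. Hence $\rho_j(\eps)\le j^{-2}$ for large $j$, and Theorem~\ref{T:strong} applies.
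\end{proof}

\begin{proof}[Proof of Proposition \ref{P:log}]
Let $n_k:=2^{2^{k^4}}$ for $k\ge1$. Let $x^{(k)}$ have $n_k$ equal nonzero coordinates, with sum $1-1/n_{k+1}$. Put $\nu(\{x^{(k)}\}):=ck^2$. Since $S(x^{(k)})\le1/n_k$, we can choose $c$ so that $\Xi(\Delta)=1$.

If $q\le2n_{k+1}$, then $\varphi_{x^{(k)}}(q)\le n_k+2\le2n_k$. So from any finite starting point, $V^q$ reaches $(0,2n_j]$ in mean time at most $\sum_{k\ge j}1/(ck^2)$. By Markov's inequality, $\P(V_t>2n_j)\to0$ as $j\to\infty$, for each $t>0$. By Theorem~\ref{T:random}, the coalescent comes down from infinity.

On the other hand, $\E Y_n(x)\ge\max\{1,\varphi_x(n)\}$. With Lemma~\ref{L:facts}(i) this gives
\[
\log\big(n/\E Y_n(x^{(k)})\big)\le\min\{\log n,\ n/n_k\}.
\]
Hence $\gamma^*_n\le Cj^3n\log n$ for $2\le n\le n_j$. The sum of $1/(n\log n)$ over $n_{j-1}<n\le n_j$ is of order $j^3$. So each of these ranges contributes at least a fixed positive amount to $\sum1/\gamma^*_n$.
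\end{proof}

\section*{Appendix: Occupancy calculations}

\begin{lemma}\label{L:occ}
Let $\xi:=Y_n(x)/\varphi_x(n)$. For all $n\ge1$, $x\in\Delta$ and real $\theta$,
\[
|\E\xi^\theta-1|\le C_\theta S(x),\qquad|\E\log\xi|\le CS(x),\qquad\E\log^2\xi\le CS(x).
\]
\end{lemma}

\begin{proof}
The last two bounds follow from the first with $\theta=\pm1$, because $1-1/\xi\le\log\xi\le\xi-1$ and $\log^2\xi\le\xi+1/\xi-2$.

Write $Y=Y_n(x)$, $S=S(x)$ and $\varphi=\varphi_x(n)$. Let
\[
\mu:=\E Y=n(1-|x|)+\sum_i(1-(1-x_i)^n).
\]
For $y\in[0,1]$ we have $1\ge(1-y)^ne^{ny}\ge(1-y^2)^n\ge1-ny^2$. Hence
\[
0\le\mu-\varphi\le\sum_inx_i^2e^{-nx_i}\le\min\{nS,1\}.
\]
Together with Lemma~\ref{L:facts}(i), this gives
\begin{equation}\label{mu}
1/\mu\le1/n+S,\qquad1\le\mu/\varphi\le1+2S .
\end{equation}
It therefore suffices to prove the first bound with $\eta:=Y/\mu$ in place of $\xi$. We have $\E\eta=1$ and $\eta\ge1/\mu$, so Taylor's formula gives
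\begin{equation}\label{three}
|\E\eta^\theta-1|\le C_\theta\Var\eta+\E[\eta^{|\theta|};\eta>2]+\mu^{|\theta|}\,\P(\eta<1/2).
\end{equation}

Let $Y^{(i)}$ be the number of distinct colours when the $i$th draw is omitted. Then $Y-Y^{(i)}\in\{0,1\}$ and $\sum_i(Y-Y^{(i)})\le Y$. We use two results from \cite{BLM}.
\begin{itemize}
\item The Efron--Stein inequality \cite[Theorem 3.1]{BLM}: $\Var Y\le\sum_i\E(Y-Y_i')^2$ whenever each $Y'_i$ is a function of the draws other than the $i$th.
\item The bound for self-bounding functions \cite[Theorem 6.12]{BLM}: the two properties of $Y-Y^{(i)}$ above imply that $\log\E e^{s(Y-\mu)}\le\mu(e^s-1-s)$ for all real $s$. In particular $\P(Y\le\mu-y)\le e^{-y^2/(2\mu)}$ for $y>0$.
\end{itemize}
Two given draws agree with probability $S$. Taking $Y'_i=Y^{(i)}$, and then $Y_i'=Y^{(i)}+1$, we get $\Var Y\le\min\{\mu,n^2S\}$.

Suppose first that $nS\ge1$, so that $1/\mu\le2S$ by \eqref{mu}. Then $\Var\eta\le1/\mu$ and $\P(\eta<1/2)\le e^{-\mu/8}$. Since $\mu\ge1$, we also have
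\[
\E[\eta^{|\theta|};\eta>2]\le C_\theta\,\E e^{(Y-2\mu)/2}\le C_\theta e^{-\mu/3}.
\]
Each term in \eqref{three} is thus at most $C_\theta/\mu\le2C_\theta S$.

Suppose now that $nS<1$, so that $n/2<\mu\le n$. Then $\Var\eta\le4S$ and $\eta<2$. If $\eta<1/2$, then some two draws agree, and the other $n-2$ draws show fewer than $\mu/2$ colours. By independence,
\[
\P(\eta<1/2)\le n^2S\,\P(Y_{n-2}(x)<\mu/2)\le Cn^2S\,e^{-n/64}.
\]
In the last step, for $\mu\ge8$, we applied the lower tail bound to $Y_{n-2}(x)$, whose mean lies in $[3\mu/4,\mu]$. For $\mu<8$ we have $n<16$ and the step is trivial. Again each term in \eqref{three} is at most $C_\theta S$.
\end{proof}

\end{document}
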